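\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\df}{\colon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dimv}{\underline{\dim}}
\newcommand{\pdim}{\operatorname{proj.dim}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
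\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Cok}}

\begin{document}

\title[Schofield's formula and additivity]{Schofield's formula and the additivity of projective presentations for Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be the Jacobian algebra of an arbitrary quiver with potential in characteristic zero. We prove Schofield's formula for every finite-dimensional $\tau$-rigid $A$-module $I$: the dimension of the space of homomorphisms from a general cokernel to $I$ is computed by the dimension vectors of the submodules of $I$. No reachability by mutations is assumed. If $A$ is finite-dimensional, it follows that projective presentations of maximal rank are additive, and that each $\tau$-regular module has projective dimension at most one over a factor algebra. For these algebras we also show that generic Newton polytopes are homogeneous in the weight, and we prove Fei's generic pairing conjecture.
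\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction and main results}


Let $K$ be an algebraically closed field of characteristic zero.

\subsection{Additivity}
For projective modules $P_1,P_0$ over a finite-dimensional algebra, let $r(P_1,P_0)$ be the largest rank of a homomorphism $P_1 \to P_0$. The cokernels of the homomorphisms of this rank are the \emph{$\tau$-regular} modules. Bobi\'nski and Schr\"oer \cite[Question~1.1]{BS26} ask when
\begin{equation}\label{eq:star}
r(P_1^t,P_0^t) = t \cdot r(P_1,P_0) \quad\text{for all } t \ge 1. \tag{$\star$}
\end{equation}
They show that \eqref{eq:star} governs the reduction of $\tau$-regular components to projective dimension at most one. They verify it for tame algebras, for $\tau$-tilting finite algebras, and for algebras whose $\tau$-regular modules already have projective dimension at most one. They also find a counterexample.

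Generically $\tau$-regular components originate in the construction of generic bases of cluster algebras \cite{GLS12,P13}. The algebras relevant there are Jacobian algebras, which are usually wild. These are the subject of this article.

\subsection{Schofield's formula}
From now on, $Q$ is a finite quiver with vertices $1,\ldots,n$, and $W$ is a potential on $Q$ whose cycles have length at least $3$. Loops and $2$-cycles are allowed. Let $A$ be the completed Jacobian algebra \cite{DWZ08}. It may be infinite-dimensional.

A \emph{weight} is an integral linear form on dimension vectors. The weight of a presentation $P_1 \to P_0$ is
$$
\theta(Y) = \dim \Hom_A(P_0,Y) - \dim \Hom_A(P_1,Y).
$$
For a finite-dimensional module $Y$, let $\hom(\theta,Y)$ be the dimension of $\Hom_A(M,Y)$, where $M$ is the cokernel of a general presentation of weight $\theta$. Put
$$
f_Y(\theta) := \max\{ \theta(U) \mid U \text{ is a submodule of } Y \}.
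$$
Clearly $\hom(\theta,Y) \ge f_Y(\theta)$. Schofield \cite[Theorem~5.4]{S92} proved that equality holds for general representations $Y$ of an acyclic quiver. For arbitrary algebras and modules there is an asymptotic version due to Fei.

\begin{Thm}[{\cite[Theorem~0.3]{F19}}]\label{thm:fei}
Let $Y$ be a module over a finite-dimensional basic algebra, and let $\theta$ be a weight. Then there is some $s \ge 1$ with $\hom(st\theta,Y) = st \cdot f_Y(\theta)$ for all $t \ge 1$.
\end{Thm}

\subsection{Main results}
Let $0 \to I \to I^0 \to I^1$ be a minimal injective presentation of a finite-dimensional $A$-module $I$, and let $E^-(Y,I)$ be the cokernel of $\Hom_A(Y,I^0) \to \Hom_A(Y,I^1)$. We call $I$ \emph{$\tau$-rigid} if $E^-(I,I) = 0$. For Jacobian algebras the projective and the injective $E$-invariant agree, see \cite{DWZ10,DF15}, so this is the usual notion.

\begin{Thm}\label{thm:main1}
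Let $A$ be any Jacobian algebra, and let $I$ be a finite-dimensional $\tau$-rigid $A$-module. Then
$$
\hom(\theta,I) = f_I(\theta)
$$
for all weights $\theta$.
\end{Thm}

\begin{Thm}\label{thm:main2}
Let $A$ be a finite-dimensional Jacobian algebra. Then the following hold:
\begin{itemize}\itemsep2mm
\item[(i)] Condition \eqref{eq:star} holds for all projective $A$-modules $P_1,P_0$;
\item[(ii)] If $M$ is $\tau$-regular, then so is $M^t$ for all $t \ge 1$;
\item[(iii)] Each generically $\tau$-regular component $\cZ$ consists of modules over a factor algebra $B$ of $A$ such that $\pdim_B(M) \le 1$ for all $\tau$-regular $M \in \cZ$.
\end{itemize}
\end{Thm}

Let $A$ be finite-dimensional. Let $\Pi(\theta)$ be the convex hull of the dimension vectors of the factor modules of a general cokernel of weight $\theta$. Dually, let $\Pi^-(\omega)$ be the convex hull of the dimension vectors of the submodules of the kernel of a general injective presentation of weight $\omega$. Let $\hom(\theta,\omega)$ be the generic dimension of the space of homomorphisms from such a cokernel to such a kernel.

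\begin{Thm}\label{thm:main3}
Let $A$ be a finite-dimensional Jacobian algebra. For all weights $\theta,\omega$ the following hold:
\begin{itemize}\itemsep2mm
\item[(i)] $\Pi(t\theta) = t \cdot \Pi(\theta)$ and $\Pi^-(t\omega) = t \cdot \Pi^-(\omega)$ for all $t \ge 1$;
\item[(ii)] $\max\{\theta(\gamma) \mid \gamma \in \Pi^-(\omega)\} = \max\{\omega(\gamma) \mid \gamma \in \Pi(\theta)\}$.
\end{itemize}
\end{Thm}

Part (ii) is Fei's generic pairing conjecture. He showed that it implies the Fock-Goncharov duality pairing conjecture for generic bases, see \cite{F19} and \cite[Section~7]{F23}. He also conjectures that both sides equal $\hom(\theta,\omega)$. We do not prove this stronger statement for arbitrary pairs of weights.

\subsection{Earlier work}
Fei \cite{F19} proved Schofield's formula for Jacobian algebras in two cases: for modules which are reachable by mutations, and for general cokernels when $Q$ is mutation-acyclic. The first case yields \eqref{eq:star} when the injective modules are reachable. For theta functions, the analogue of Theorem~\ref{thm:main3}(ii) is the reciprocity theorem of Cheung, Magee, Mandel and Muller \cite{CMMM25}.

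Our proofs use no mutations. Instead, we cut a presentation along a torsion pair and obtain a complex with three terms over the Ginzburg algebra. This is close in spirit to Nagao's use of tilted hearts \cite{N13}. The use of top Chern classes to find submodules goes back to Crawley-Boevey \cite{CB96}. The use of division algebras to show that ranks are divisible is taken from Ivanyos, Qiao and Subrahmanyam \cite{IQS17}.

\subsection{Conventions}
We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $D$ for the usual duality. Functions of dimension vectors are also applied to modules. The set $\N$ contains $0$.

\subsection{Organization of the article}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:complexes} contains our two tools, Propositions~\ref{prop:unique} and \ref{prop:shift}. Together they turn a weight for which homogeneity fails into another such weight. In Section~\ref{sec:schofield} we show that this process cannot go on forever, and we obtain Theorem~\ref{thm:main1}. Theorems~\ref{thm:main2} and \ref{thm:main3} are proved in Section~\ref{sec:finite}. Section~\ref{sec:example} shows that the hypotheses of Theorems~\ref{thm:main1} and \ref{thm:main2} cannot be omitted.


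\section{Preliminaries}\label{sec:prelim}


We fix an algebraically closed field $\Omega \supset K$ of uncountable transcendence degree. In Sections~\ref{sec:prelim} to \ref{sec:schofield} we work over $\Omega$. The potential $W$ and the module $I$ of Theorem~\ref{thm:main1} are defined over $K$.

\subsection{The Ginzburg algebra}
Let $\m$ be the arrow ideal of $A$, and let $A_\ell := A/\m^\ell$. A \emph{module} is a finite-dimensional $A$-module. The only exceptions are projectives, injectives, kernels and cokernels of maps between them, and submodules of such cokernels. A module of dimension at most $\ell$ is an $A_\ell$-module.

Projectives are finitely generated. The Nakayama functor $\nu$ embeds them fully faithfully into the injective locally finite-dimensional $A$-modules, and $\Hom(Y,\nu P) = D\Hom(P,Y)$ for each module $Y$.

Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q,W)$. It is concentrated in degrees $\le 0$, and $H^0(\Gamma) = A$. We write $\Ext^i(X,X')$ for $\Hom(X,X'[i])$ in its derived category. The following facts can be found in \cite[Section~2 and Appendix]{KY11} and \cite[Section~2]{P11}.
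\begin{itemize}\itemsep2mm
\item[(a)] Modules belong to $\per(\Gamma)$, and between modules $\Ext^1 = \Ext^1_A$.
\item[(b)] For a module $Y$ and $X \in \per(\Gamma)$ there is a functorial isomorphism $\Ext^i(Y,X) \cong D\Ext^{3-i}(X,Y)$.
\item[(c)] Each $X \in \per(\Gamma)$ is represented by a twisted complex $(\bigoplus_j P_j[j],\partial)$ of finitely generated projectives. One can choose it such that $P_j = 0$ whenever $\Ext^j(X,-)$ vanishes on simple modules.
\end{itemize}
The \emph{class} of $X$ is the weight
$$
\chi(X,-) := \sum_i (-1)^i \ext^i(X,-) = \sum_j (-1)^j \hom(P_j,-).
$$
By (b), $\chi$ induces a skew-symmetric bilinear form on dimension vectors, and
$$
\chi(Y,U) = \hom(Y,U) - \ext^1(Y,U) + \ext^1(U,Y) - \hom(U,Y).
$$

A \emph{$3$-complex} is a twisted complex $C$ with terms $P_2,P_1,P_0$. It is given by maps $a\df P_2 \to P_1$ and $b\df P_1 \to P_0$ of degree $0$, and a map $c\df P_2 \to P_0$ of degree $-1$, subject to $ba = d(c)$. We also regard $a$ and $b$ as maps of projective $A$-modules, and we put
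$$
J(C) := \Coker(b) = H^0(C), \qquad N(C) := \Ker(\nu a).
$$
For a module $Y$ let $H^i(Y,C)$, with $i = 0,1,2$, be the cohomology of
$$
\Hom(Y,\nu P_2) \to \Hom(Y,\nu P_1) \to \Hom(Y,\nu P_0),
$$
and let $Z^1(Y,C)$ be the kernel of the second map. Then
\begin{equation}\label{eq:H}
\begin{aligned}
H^0(Y,C) &= \Hom(Y,N(C)) = D\Ext^2(C,Y),\\
H^2(Y,C) &= D\Hom(J(C),Y).
\end{aligned}
\end{equation}
A \emph{presentation} is a $3$-complex with $P_2 = 0$. Its class is its weight.

\subsection{Generic complexes}\label{subsec:generic}
A $K$-derivation $\delta$ of $\Omega$ acts on $\Gamma$ coefficientwise and commutes with $d$. For a twisted complex $X$ with differential $\partial$, the element $\delta(\partial)$ is a cocycle. Let $\kappa_\delta(X) \in \Ext^1(X,X)$ be its class. Applying $\delta$ to the equation which says that $g\df X \to X'$ is closed, we get
\begin{equation}\label{eq:natural}
\kappa_\delta(X')\, g = g\, \kappa_\delta(X).
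\end{equation}
We call $X$ \emph{generic} if each element of $\Ext^1(X,X)$ has the form $\kappa_\delta(X)$. By \eqref{eq:natural} this depends only on the isomorphism class of $X$.

Let $C$ be a $3$-complex, and fix $\ell$. Then $(a,b)$ is a point of the variety of complexes of projective $A_\ell$-modules with the given terms. Let $\cX(C)$ be the smallest closed subvariety which contains this point, is defined over $K$, and is stable under the automorphism groups of the terms. It is irreducible. By minimality, each stable constructible subset defined over $K$ and containing $(a,b)$ is dense in it, and $(a,b)$ is a smooth point. If $C$ is generic, then the tangent space at $(a,b)$ contains the image of every cocycle of degree $1$.

Generic presentations of each weight $\theta$ exist: take $b$ with algebraically independent coefficients. For a generic presentation $X$, the variety $\cX(X)$ is the whole space of homomorphisms. Thus $X$ has all properties of a general presentation of weight $\theta$ in the sense of \cite{DF15} which are constructible over $K$. For example, $\hom(H^0(X),Y) = \hom(\theta,Y)$ if $Y$ is defined over $K$.

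\begin{Lem}\label{lem:bound}
Let $X = (b\df P_1 \to P_0)$ be a generic presentation of weight $\theta$, and let $Y$ be a module.
\begin{itemize}\itemsep2mm
\item[(i)] If $Y$ is a factor module of $\Coker(b)$, then $\theta(Y) \ge -\ext^1(Y,Y)$.
\item[(ii)] If $Y$ is a submodule of $\Ker(\nu b)$, then $\theta(Y) \le \ext^1(Y,Y)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i): The map $\Ext^1(X,X) \to \Ext^1(X,Y)$ is surjective. By \eqref{eq:natural}, so is $\Ext^1(Y,Y) \to \Ext^1(X,Y)$. Now use $\theta(Y) = \hom(X,Y) - \ext^1(X,Y)$.

(ii): Apply (i) to $DY$ and to the transpose of $b$, which is a generic presentation of weight $-\theta$ for the opposite quiver with potential.
\end{proof}

We say that a $3$-complex $C'$ \emph{specializes} to a $3$-complex $C$ with the same terms if, for each $\ell$, the point $(a,b)$ lies in the Zariski closure over $K$ of $(a',b')$. Suppose that this holds. Since Grassmannians are projective, each dimension vector of a factor module of $J(C')$ is that of a factor module of $J(C)$. The same holds for submodules of $N(C')$ and $N(C)$. Moreover, $\hom(J(C'),Y) \le \hom(J(C),Y)$ if $Y$ is defined over $K$.

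\subsection{Cuts}
Let $\alpha$, $\beta$ and $\|\cdot\|$ be real linear forms on dimension vectors, where $\|\cdot\|$ is positive on the simple modules. The \emph{slope} of a non-zero dimension vector $\gamma$ is
$$
\mu(\gamma) := (\alpha(\gamma),\beta(\gamma))/\|\gamma\| \in \R^2,
$$
and $\R^2$ is ordered lexicographically. We have the usual notions of stable and semistable modules, and Harder-Narasimhan filtrations.

A \emph{cut} is a condition of the form $\mu \le \mu_0$ or $\mu < \mu_0$. Non-zero dimension vectors satisfying it are \emph{low}, and the other non-zero ones are \emph{high}. A module is \emph{torsion-free} if the dimension vectors of all its non-zero submodules are low.

A $3$-complex $C$ is \emph{$m$-adapted} to a cut if the following hold:
\begin{itemize}\itemsep2mm
\item[$\bullet$] $N(C)$ is torsion-free of dimension at most $m$;
\item[$\bullet$] each non-zero factor module of $J(C)$ of dimension at most $m$ has a high dimension vector.
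\end{itemize}
In this case, $\Hom(J(C),Y) = 0$ for all torsion-free $Y$ with $\dim Y \le m$. If $C'$ specializes to an $m$-adapted complex, then $C'$ is $m$-adapted.


\section{Generic complexes with three terms}\label{sec:complexes}


\subsection{Cutting a presentation}
Let $X$ be a presentation of weight $\theta$ with cokernel $M$. Let $J \subseteq M$ be a submodule such that $N := M/J$ is finite-dimensional. Define $X_J$ by a triangle
$$
X_J \xrightarrow{i} X \to N \to X_J[1].
$$
Then $H^0(X_J) = J$, and $X_J$ has no cohomology in positive degrees. For a module $Y$ we have $\Ext^2(X_J,Y) = \Ext^3(N,Y) = D\Hom(Y,N)$, and the higher extension groups vanish. Thus $X_J$ is a $3$-complex with
\begin{equation}\label{eq:class}
J(X_J) = J, \qquad N(X_J) \cong N, \qquad \chi(X_J,-) = \theta - \chi(N,-).
\end{equation}

\begin{Lem}\label{lem:cut}
With this notation the following hold:
\begin{itemize}\itemsep2mm
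\item[(i)] Each $3$-complex $C$ with $\dim N(C) < \infty$ is isomorphic to some $X_J$;
\item[(ii)] If $\Hom(J,N) = 0$, then $\Ext^2(X_J,X_J) = 0$, and $X$ is generic if and only if $X_J$ is generic.
\end{itemize}
\end{Lem}

\begin{proof}
(i): Let $N := N(C)$. By \eqref{eq:H} and duality, $\Hom(Y,N) \cong \Ext^1(Y,C)$ functorially in the module $Y$. This isomorphism is given by composition with some $\iota\df N \to C[1]$. Complete $\iota$ to a triangle $C \to X \to N \to C[1]$.

The map $\Ext^1(Y,N) \to \Ext^2(Y,C)$ is injective. Indeed, if it kills the class of $0 \to N \to Y' \to Y \to 0$, then $\iota$ extends to $Y'$, and hence so does $1_N$. Since $\Hom(Y,C) = D\Ext^3(C,Y) = 0$, the long exact sequence gives $\Hom(Y,X) = \Ext^1(Y,X) = 0$. By duality, $\Ext^j(X,Y) = 0$ for $j \neq 0,1$. Thus $X$ is a presentation, and $0 \to J(C) \to H^0(X) \to N \to 0$ is exact.

(ii): We have $\Ext^2(X_J,X_J) = \Ext^3(N,X_J) = D\Hom(J,N) = 0$. We also have $\Ext^1(N,X) = D\Ext^2(X,N) = 0$. This gives exact sequences
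\begin{gather*}
0 \to \Ext^1(X,X) \xrightarrow{i^*} \Ext^1(X_J,X) \to D\Ext^1(X,N) \to 0,\\
0 \to \Ext^1(X_J,X_J) \xrightarrow{i_*} \Ext^1(X_J,X) \to \Ext^1(X_J,N) \to 0.
\end{gather*}
Both right-hand terms have dimension $\hom(N,N) - \theta(N)$. For the first one use $\Hom(M,N) = \Hom(N,N)$. For the second one use \eqref{eq:class} and $\chi(N,N) = 0$.

By \eqref{eq:natural}, $i^*\kappa_\delta(X) = i_*\kappa_\delta(X_J)$. If one of the two complexes is generic, then one of the images of $i^*$ and $i_*$ is contained in the other. They have the same finite codimension, so they coincide. Hence the other complex is generic too.
\end{proof}

\subsection{Uniqueness}

\begin{Lem}\label{lem:transversal}
Let $C$ be a $3$-complex with $\dim N(C) < \infty$, and let $E \subseteq N(C)$ be a submodule with $\Hom(J(C),N(C)/E) = 0$. Then each element of $Z^1(E,C)$ has the form $\nu a'|_E$ for some cocycle $(a',b',c')$ of degree $1$.
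\end{Lem}

\begin{proof}
Extend the given element to a map $\nu a'\df \nu P_2 \to \nu P_1$. Then $\nu(ba')$ induces a map $N(C)/E \to \nu P_0$. It factors through $\nu b$, because $H^2(N(C)/E,C) = 0$. So after changing $\nu a'$ by a map which vanishes on $E$, we may assume that $\nu(ba')$ vanishes on $N(C)$. Then it factors through $\nu a$. Thus $ba' + b'a = 0$ over $A$ for some $b'$. Over $\Gamma$ this reads $ba' + b'a = d(c')$.
\end{proof}

\begin{Prop}\label{prop:unique}
Let $C$ and $C'$ be generic $3$-complexes of the same class, which are $m$-adapted to the same cut. Then $\dimv\, N(C) = \dimv\, N(C')$.
\end{Prop}

\begin{proof}
After adding contractible summands, $C$ and $C'$ have the same term $P_2$. We work over $A_\ell$ with $\ell > m$. For a complex $x$ over $A_\ell$ we use the notation $J(x)$, $N(x)$ and $Z^1(Y,x)$ as before. By Section~\ref{subsec:generic} and Lemma~\ref{lem:transversal}, there is a smooth dense open subset $\cX \subseteq \cX(C)$ whose points $x$ have the following properties:
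\begin{itemize}\itemsep2mm
\item[(1)] $x$ is $m$-adapted, and $\dimv\, N(x) = \dimv\, N(C)$;
\item[(2)] if $E \subseteq N(x)$ and $N(x)/E$ is torsion-free, then the restriction map $T_x\cX \to Z^1(E,x)$ is surjective.
\end{itemize}
By (1) and \eqref{eq:H}, the spaces $Z^1(Y,x)$ form a vector bundle when $x$ varies in $\cX$ and $Y$ varies in a family of torsion-free modules of dimension at most $m$.

For a submodule $E \subseteq \nu P_2$ let
$$
\cX_E := \{ x \in \cX \mid E \subseteq N(x), \text{ and } N(x)/E \text{ is torsion-free} \}.
$$
If non-empty, this is an open subset of the zero locus of the section $x \mapsto \nu a|_E$ of $Z^1(E,x)$. By (2), it is smooth and equidimensional. Its tangent space at $x$ maps onto $Z^1(E'/E,x)$ whenever $E \subseteq E'$ and $x \in \cX_{E'}$. Define $\cX'$ and $\cX'_E$ in the same way for $C'$.

Choose $E$ maximal such that $\cX_E$ and $\cX'_E$ are both non-empty. (They are non-empty for $E = 0$.) Let $x$ and $x'$ be general points of irreducible components of these varieties. It suffices to show that $N(x) = E = N(x')$. Assume otherwise.

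Among the non-zero submodules of $N(x)/E$ and $N(x')/E$ of maximal slope, take one of minimal dimension. It is stable. Let $\gamma$ be its dimension vector, and say that it lies in $N(x)/E$. By this choice, each non-zero map from a semistable module of dimension vector $\gamma$ to $N(x)/E$ or $N(x')/E$ is injective and has a torsion-free cokernel.

For the fixed vector $\gamma$, semistability is equivalent to King's semistability \cite{K94} for an integral weight. Hence there is a projective variety $\cY$ with a family of semistable $A_\ell$-modules of dimension vector $\gamma$, in which all stable ones occur. One can take a framed moduli space as in \cite{ER09}. It is projective since $A_\ell$ is finite-dimensional.

Let $\PP$ be the projective variety of pairs $(Y,[\varphi])$, with $Y \in \cY$ and $0 \neq \varphi \in \Hom(Y,\nu P_2/E)$. On $\cX_E \times \PP$, the composition $\nu a \circ \varphi$ is a section $\sigma$ of the bundle $Z^1 \otimes \cO(1)$, of rank $r$ say. It vanishes at $(z,Y,[\varphi])$ if and only if $\varphi$ maps into $N(z)/E$. Let $\cZ$ be the open part of the zero locus where $\varphi$ is injective with torsion-free cokernel in $N(z)/E$. At each point of $\cZ$, the derivative of $\sigma$ along $\cX_E$ is surjective. So $\cZ \to \PP$ is smooth of relative dimension $\dim \cX_E - r$. Define $\sigma'$ and $\cZ'$ likewise.

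By the choice of $\gamma$, all zeros of $\sigma(x,-)$ belong to $\cZ$, and all zeros of $\sigma'(x',-)$ belong to $\cZ'$. Let $\PP_0$ be an irreducible component of $\PP$ on which $\sigma(x,-)$ has a zero. There are only finitely many possible pairs $(\gamma,\PP_0)$, and $x$ is general. So the zero locus of $\sigma(x,-)$ in $\PP_0$ has pure codimension $r$. By \cite[Proposition~14.1]{Fu98}, the top Chern class of $Z^1(-,x) \otimes \cO(1)$ on the projective variety $\PP_0$ is represented by a non-zero effective cycle. Thus it is non-zero.

In the Grothendieck group of vector bundles on $\cY$, we have
$$
[Z^1(Y,x)] = [\Hom(Y,\nu P_1)] - [\Hom(Y,\nu P_0)].
$$
This depends only on $P_2$ and the class of $C$, so it equals $[Z^1(Y,x')]$. It follows that $\sigma'(x',-)$ also has a zero on $\PP_0$. The images of $\cZ$ and $\cZ'$ in $\PP$ are open, and both meet $\PP_0$. Hence they have a common point $(Y,[\varphi])$. Write $\varphi(Y) = E'/E$. Then $\cX_{E'}$ and $\cX'_{E'}$ are non-empty, which contradicts the maximality of $E$.
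\end{proof}

\subsection{Deforming direct sums}

\begin{Prop}\label{prop:shift}
Let $X$ be a presentation of weight $\theta$, and let $X_J$ be $m$-adapted with $N := N(X_J)$. Let $t \ge 1$ with $t \dim N \le m$. Then there are a vector $\rho \in \N^n$, a generic presentation $X^\sharp$, and a submodule $J^\sharp$ of its cokernel such that the following hold:
\begin{itemize}\itemsep2mm
\item[(i)] $X^\sharp_{J^\sharp}$ specializes to $(X_J)^t$ and is $m$-adapted;
\item[(ii)] $\dimv\, N(X^\sharp_{J^\sharp}) = t(\dimv\, N - \rho)$;
\item[(iii)] $X^\sharp$ has weight $t(\theta - \chi(\rho,-))$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $F_0 \subset \Omega$ be generated over $K$ by the countably many coefficients of $X_J$. Let $F := F_0(x,y)$ with $x,y \in \Omega$ algebraically independent over $F_0$. Let $\mathbb{D}$ be the $F$-algebra with generators $p,q$ and relations $p^t = x$, $q^t = y$, $pq = \zeta qp$, where $\zeta$ is a primitive $t$-th root of unity. It is a central division algebra of degree $t$. We fix a splitting over the algebraic closure of $F$.

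Let $R$ be the commutative $F$-algebra which represents the triples $(a,b,c)$ with $ba = d(c)$ on the terms of $X_J$, where now all coefficients are taken in $\mathbb{D}$. It is countably generated. Its $\Omega$-points are the $3$-complexes with the same terms as $(X_J)^t$. The complex $(X_J)^t$ is an $F$-point. Let $\p_0$ be its maximal ideal.

Consider the prime ideals $\p \subseteq \p_0$ such that $\mathbb{D} \otimes_F R/\p$ has no zero divisors. This set contains $\p_0$ and is closed under intersections of chains. Let $\p$ be a minimal element, and embed its residue field $F'$ into $\Omega$ over $F$. We get a $3$-complex $C$ which specializes to $(X_J)^t$. Since $(X_J)^t$ is $m$-adapted, so is $C$. By Lemma~\ref{lem:cut}, $C \cong X^\sharp_{J^\sharp}$ for some presentation $X^\sharp$, and $\Ext^2(C,C) = 0$.

We claim that $C$ is generic. The vanishing of $\Ext^2(C,C)$ says that
$$
(a',b',c') \mapsto ba' + b'a - d(c')
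$$
is surjective over $\Omega$. Applying an $F'$-linear retraction $\Omega \to F'$, we see that it is surjective over $F'$. Solving $ba = d(c)$ order by order, we can therefore extend each $F$-derivation $R \to F'$ to a homomorphism $R \to F'[[s]]$. Its kernel lies in $\p$ and belongs to our set of primes, so it equals $\p$. Thus each $F$-derivation $R \to F'$ kills $\p$. Then the same holds for each $F$-derivation $R \to \Omega$, and so each of these is induced by a derivation of $\Omega$. These derivations are precisely the cocycles of degree $1$ of $C$. This proves the claim. By Lemma~\ref{lem:cut}(ii), $X^\sharp$ is generic.

At each vertex, $N(C)$ is obtained by scalar extension from the kernel of a matrix over the division algebra $\mathbb{D} \otimes_F F'$. Hence its dimension vector is divisible by $t$. It is at most $t \cdot \dimv\, N$. This gives $\rho$ and (ii). Since $C$ and $(X_J)^t$ have the same class, (iii) follows from \eqref{eq:class}.
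\end{proof}


\section{Schofield's formula for $\tau$-rigid modules}\label{sec:schofield}


In this section we prove Theorem~\ref{thm:main1}. Let $I$ be $\tau$-rigid, and put
$$
\Delta(\theta) := \hom(\theta,I) - f_I(\theta) \ge 0.
$$
We assume that $\Delta \neq 0$, and we will derive a contradiction.

\subsection{Reduction to finitely many exceptions}
The cones $\{ \theta \mid \theta(U) = f_I(\theta) \}$, with $U \subseteq I$, are rational polyhedral. There are finitely many of them, and they cover the space of weights. We refer to them simply as \emph{cones}. The function $\hom(-,I)$ is subadditive. So $\Delta$ is subadditive on each cone.

Consider sequences $\eta_1,\ldots,\eta_r$ of linearly independent weights with $\Delta(\eta_i) = 0$, for which there is a weight $\theta_*$ such that $\theta_*,\eta_1,\ldots,\eta_r$ lie in a common cone, and $\Delta > 0$ on $\theta_* + \sum_i \N\eta_i$. The empty sequence has this property. Choose one with $r$ maximal, and put
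$$
\eta := \eta_1 + \cdots + \eta_r, \qquad \Lambda := \Z\eta_1 + \cdots + \Z\eta_r.
$$
Since $f_I(\eta) = \sum_i f_I(\eta_i)$, each cone containing $\eta$ contains all $\eta_i$.

For each weight $\theta$ there is a cone which contains $\eta$ and $\theta + k\eta$ for all $k \gg 0$. So $\Delta(\theta + k\eta)$ is eventually non-increasing, and it has a limit $\Delta_\eta(\theta)$. We have $\Delta_\eta(\theta + \eta_i) \le \Delta_\eta(\theta) = \Delta_\eta(\theta + \eta)$ for all $\theta$ and $i$. Thus $\Delta_\eta$ is $\Lambda$-invariant. Let
$$
\cD := \{ \theta \mid \Delta_\eta(\theta) > 0 \}.
$$
Note that $\theta_* \in \cD$.

\begin{Lem}\label{lem:finite}
The set $\cD/\Lambda$ is finite.
\end{Lem}

\begin{proof}
Otherwise there are $\theta_1,\theta_2,\ldots \in \cD$ which are distinct modulo $\Q\Lambda$ and lie in one cone containing $\eta$. Let $g_1,\ldots,g_p$ generate the monoid of weights in this cone. By Theorem~\ref{thm:fei} there is some $s \ge 1$ with $\Delta(sg_l) = 0$ for all $l$. Write $\theta_j = \sum_l a_{jl}g_l$ with $a_{jl} \in \N$.

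Passing to a subsequence, we may assume that each sequence $(a_{jl})_j$ is non-decreasing and constant modulo $s$. One of them, with $g_l \notin \Q\Lambda$, is unbounded. For $b,b_i \in \N$ and $j \gg 0$, subadditivity gives
$$
\Delta\Big(\theta_1 + bsg_l + \sum_i b_i\eta_i\Big) \ge \Delta\Big(\theta_j + \sum_i b_i\eta_i\Big) \ge \Delta_\eta(\theta_j) > 0.
$$
So we can add $sg_l$ to our sequence, a contradiction.
\end{proof}

Let $\cW$ be the category of modules $Y$ with $\eta(Y) = 0$ and $\eta \le 0$ on all submodules of $Y$. It is closed under kernels, cokernels and extensions. Let $I_+ \subseteq \bar{I}$ be the smallest and the largest submodule of $I$ on which $\eta$ takes the value $f_I(\eta)$, and put
$$
L := \bar{I}/I_+ \in \cW.
$$
Then $\eta$ is positive on the non-zero factor modules of $I_+$, and negative on the non-zero submodules of $I/\bar{I}$. Since each cone containing $\eta$ contains all $\eta_i$, we have
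\begin{equation}\label{eq:Lambda}
\xi(U) = 0 \quad\text{for all } \xi \in \Lambda \text{ and all } U \subseteq L \text{ with } U \in \cW.
\end{equation}

Fix $\theta$ and $m$. Let $X$ be a generic presentation of weight $\theta + k\eta$, with cokernel $M$. The numbers $\ext^1(Y,Y)$ are bounded for $\dim Y \le 2m$. So for $k \gg 0$, Lemma~\ref{lem:bound}(i) gives
\begin{equation}\label{eq:far}
\eta(Y) \ge 0 \quad\text{for all factor modules $Y$ of $M$ with } \dim Y \le 2m.
\end{equation}
In the same way, Lemma~\ref{lem:bound} gives $\Hom(M,I/\bar{I}) = 0$ and
$\Ext^1(X,I_+) = D\Hom(I_+,\Ker(\nu b)) = 0$ for $k \gg 0$. Let $g(\theta)$ be the maximum of $\theta$ on the submodules of $L$ which lie in $\cW$. For $k \gg 0$ we obtain
\begin{align*}
\hom(M,I) &= (\theta + k\eta)(I_+) + \hom(M,L),\\
f_I(\theta + k\eta) &= (\theta + k\eta)(I_+) + g(\theta).
\end{align*}
Thus for $k \gg 0$, the number $\hom(M,L)$ equals
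$$
h(\theta) := g(\theta) + \Delta_\eta(\theta).
$$
The function $h$ is $\Lambda$-invariant. By Theorem~\ref{thm:fei} we can fix $t \ge 1$ with $\Delta(t\theta_*) = 0$. Then $\Delta_\eta(t\theta_*) = 0$, and so
\begin{equation}\label{eq:t}
h(t\theta_*) < t \cdot h(\theta_*).
\end{equation}

\subsection{Homomorphisms to $L$}
This is the only place where we use that $I$ is $\tau$-rigid. The function $\omega(Y) := \hom(Y,I) - \dim E^-(Y,I)$ is a weight. Put
$$
\lambda := \omega - \chi(-,I_+).
$$
Let $\cF$ be the class of all $Y \in \cW$ such that $\lambda$ is positive on the non-zero submodules of $Y$ which lie in $\cW$. It is closed under extensions.

\begin{Lem}\label{lem:lambda}
The following hold:
\begin{itemize}\itemsep2mm
\item[(i)] If $U \subseteq I$ and $\Hom(U,Y) = 0$, then $\hom(Y,I/U) \ge \omega(Y) - \chi(Y,U)$;
\item[(ii)] $L \in \cF$, and for all $Y \in \cF$ we have
$$
\hom(Y,L) = \lambda(Y), \quad \Ext^1(Y,L) = 0, \quad \dim Y \le \lambda(Y) \dim L.
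$$
\end{itemize}
\end{Lem}

\begin{proof}
(i): Recall that $\Ext^1(-,I)$ is a subfunctor of $E^-(-,I)$, and that $E^-(-,I)$ sends injections to surjections. Let $V(Y)$ be the cokernel of $\Ext^1(Y,U) \to E^-(Y,I)$. Applying $\Hom(Y,-)$ to $0 \to U \to I \to I/U \to 0$, we get
\begin{equation}\label{eq:error}
\hom(Y,I/U) = \omega(Y) - \chi(Y,U) + \ext^1(U,Y) + \dim V(Y).
\end{equation}

(ii): Let $U := I_+$ and $N := I/U$. We have $\Hom(U,N) = 0$ and $E^-(U,I) = E^-(I,I) = 0$. Hence
\begin{align*}
\lambda(N) &= \omega(I) - \omega(U) - \chi(I,U)\\
&= \hom(I,I) - \hom(I,U) + \ext^1(I,U) = \hom(I,N) = \hom(N,N).
\end{align*}
By \eqref{eq:error}, $\Ext^1(U,N) = 0$ and $V(N) = 0$.

For $Y \in \cW$ we have $\Hom(U,Y) = 0$ and $\Hom(Y,N) = \Hom(Y,L)$. So $\hom(Y,L) \ge \lambda(Y)$. Assume in addition that $Y \subseteq L$. Then $V(Y)$ is a factor of $V(N)$. Also $\Ext^1(U,Y)$ embeds into $\Ext^1(U,N)$, since $\Hom(U,N/Y) = 0$. Thus $\hom(Y,L) = \lambda(Y)$ in this case. In particular, $L \in \cF$.

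Now let $0 \neq Y \in \cF$. There is a non-zero map $Y \to L$. Its image is a submodule of $L$ lying in $\cW$, and its kernel lies in $\cF$. By induction we get $\hom(Y,L) \le \lambda(Y)$ and $\dim Y \le \lambda(Y)\dim L$. Hence $\Hom(-,L)$ is exact on short exact sequences in $\cF$. This implies $\Ext^1(Y,L) = 0$.
\end{proof}

\subsection{Bad weights}
Choose $\|\cdot\|$ with positive coefficients which are linearly independent over $\Q$. We use the slope
$$
\mu := (\eta,-\lambda)/\|\cdot\|.
$$
For each real number $u > 0$ we have the cut $\mu \le (0,-u)$, denoted by $u$, and the cut $\mu < (0,-u)$, denoted by $u^+$. In the rest of this section only these cuts occur. Fix one of them.

Let $\theta$ be a weight, and let $m \ge h(\theta)\dim L$. Let $X$ and $M$ be as in \eqref{eq:far} with $k \gg 0$. Among the torsion-free factor modules of $M$ of dimension at most $2m$, let $N = M/J$ have maximal dimension. By \eqref{eq:far} we have $N \in \cW$, and hence $N \in \cF$. Lemma~\ref{lem:lambda} gives
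\begin{equation}\label{eq:size}
\lambda(N) + \hom(J,L) = h(\theta), \qquad \dim N \le h(\theta)\dim L \le m.
\end{equation}
By maximality, $J$ has no non-zero torsion-free factor module of dimension at most $m$. So $X_J$ is $m$-adapted. This property determines $J$, since it forces each torsion-free factor module of $M$ of dimension at most $m$ to be a factor module of $N$.

We fix a non-principal ultrafilter on $\N$, to which the phrase \emph{almost all $k$} refers. Since $\dim N$ is bounded, $\dimv\, N$ takes the same value $\bn(\theta)$ for almost all $k$. It does not depend on $m$. Define $\bn_t(\theta)$ in the same way, using the weights $t(\theta + k\eta)$. We call $\theta$ \emph{bad} for our cut if
$$
\bn_t(\theta) \neq t \cdot \bn(\theta).
$$

The complexes $X_J$ are generic by Lemma~\ref{lem:cut}. So Proposition~\ref{prop:unique} and \eqref{eq:class} show for all $\theta$ and $\rho$ that
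\begin{equation}\label{eq:inj}
\bn(\theta - \chi(\rho,-)) = \bn(\theta) - \rho \quad\Longrightarrow\quad \rho = 0.
\end{equation}

Next, apply Proposition~\ref{prop:shift} to $X_J$. We take $m$ so large that $m \ge t \cdot h(\theta)\dim L$, and $m \ge h(t\theta - t\chi(\rho,-))\dim L$ for each of the finitely many vectors $0 \le \rho \le \bn(\theta)$. For almost all $k$ we get the same vector $\rho$. We call
$$
\theta' := \theta - \chi(\rho,-)
$$
the \emph{successor} of $\theta$. By construction,
\begin{equation}\label{eq:succ}
\bn_t(\theta') = t(\bn(\theta) - \rho).
\end{equation}

If $\theta$ is bad, then $\rho \neq 0$ by \eqref{eq:succ}, and then $\theta'$ is bad by \eqref{eq:inj}. So each bad weight $\theta_0$ starts an infinite sequence of bad weights
\begin{equation}\label{eq:chain}
\theta_{j+1} = \theta_j - \chi(\rho_j,-), \qquad 0 \neq \rho_j \in \N^n,
\end{equation}
in which each term is the successor of the previous one.

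\begin{Lem}\label{lem:return}
Infinitely many terms of the sequence \eqref{eq:chain} lie in $\cD$.
\end{Lem}

\begin{proof}
Let the cut be $u$ or $u^+$, and put $\xi := \lambda - u\|\cdot\|$. We first prove two inequalities for a weight $\theta$ and its successor $\theta'$.

Since $\hom(J^\sharp,L) \le t \cdot \hom(J,L)$, the equations \eqref{eq:size} and \eqref{eq:succ} give $h(t\theta') \le t(h(\theta) - \lambda(\rho))$. If $\theta' \notin \cD$, then $t \cdot h(\theta') = g(t\theta') \le h(t\theta')$. Hence
\begin{equation}\label{eq:ineq1}
h(\theta') + \lambda(\rho) \le h(\theta) \quad\text{if } \theta' \notin \cD.
\end{equation}

Let $M'$ be a generic cokernel of weight $\theta' + k\eta$, and let $N' = M'/J'$ be as above. By specialization, $(M')^t$ has a factor module with dimension vector $\bn_t(\theta')$. It is filtered by $t$ factor modules of $M'$. By \eqref{eq:far}, each of them, say $Y$, satisfies $\eta(Y) = 0$.

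Let $Y'$ be the image of $J'$ in $Y$, and write $Y/Y' = N'/N''$. The dimension vector of $Y'$ is high or zero, and that of $N''$ is low or zero. Since $\eta(Y') = \eta(N'')$, both numbers vanish. Thus $\xi(Y') \le 0 \le \xi(N'')$, and so $\xi(Y) \le \xi(N')$. Summing up and using \eqref{eq:succ}, we get
\begin{equation}\label{eq:ineq2}
\xi(\bn(\theta)) \le \xi(\bn(\theta') + \rho).
\end{equation}

If the lemma fails, we may assume that no $\theta_j$ lies in $\cD$. Put $\gamma_j := \rho_0 + \cdots + \rho_{j-1}$. By \eqref{eq:size} and \eqref{eq:ineq1},
$$
\lambda(\gamma_j + \bn(\theta_j)) \le \lambda(\gamma_j) + h(\theta_j) \le h(\theta_0).
$$
By \eqref{eq:ineq2}, $\xi(\gamma_j + \bn(\theta_j)) \ge \xi(\bn(\theta_0))$. Subtracting, we see that $u\|\gamma_j\|$ is bounded. This is impossible, since all $\rho_j$ are non-zero.
\end{proof}

\begin{Lem}\label{lem:wall}
There is some $u > 0$ such that some weight is bad for the cut $u$, and no weight is bad for the cut $u^+$.
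\end{Lem}

\begin{proof}
For small $u$, the module $L$ is torsion-free. Then $\Hom(J,L) = 0$ in \eqref{eq:size}. So $\lambda(\bn(\theta_*)) = h(\theta_*)$ and $\lambda(\bn_t(\theta_*)) = h(t\theta_*)$. By \eqref{eq:t}, $\theta_*$ is bad.

By Lemma~\ref{lem:finite} and \eqref{eq:size}, there is some $m_0$ which bounds the total dimensions of $\bn(\theta)$ and $\bn_t(\theta)$ for all $\theta \in \cD$ and all cuts. For $\theta \in \cD$, these vectors therefore depend only on which dimension vectors of total dimension at most $m_0$ are low. Let $u_1 < \cdots < u_p$ be the positive values of $\lambda/\|\cdot\|$ on such dimension vectors. For the weights in $\cD$, each cut is then equivalent to one of $u_1,\ldots,u_p,u_p^+$, and $u_i^+$ is equivalent to $u_{i+1}$. For $u_p^+$ we have $\bn = \bn_t = 0$ on $\cD$.

Let $u$ be the largest $u_i$ for which $\cD$ contains a bad weight. Then no weight in $\cD$ is bad for $u^+$. By Lemma~\ref{lem:return}, no weight at all is bad for $u^+$.
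\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}
Let $u$ be as in Lemma~\ref{lem:wall}. We write $\bn,\bn_t$ for the cut $u$, and $\bn^+,\bn_t^+$ for the cut $u^+$. Thus
\begin{equation}\label{eq:good}
\bn_t^+ = t \cdot \bn^+.
\end{equation}
Call a module \emph{critical} if it is zero or semistable of slope $(0,-u)$. The dimension vectors of critical modules lie in
$$
G := \{ \gamma \in \Z^n \mid \eta(\gamma) = 0,\ \lambda(\gamma) = u\|\gamma\| \}.
$$
Since $\|\cdot\|$ is injective on $\Z^n$, the map $\lambda\df G \to \Z$ is injective. So $G$ has rank at most one.

Let $N = M/J$ belong to the cut $u$. It has a largest critical submodule $B$, and $N/B$ is the factor module of $M$ belonging to the cut $u^+$. Thus $\bn - \bn^+$ and $\bn_t - \bn_t^+$ take values in $G$.

\noindent
{\bf Claim 1}: There is a non-zero $\gamma \in G$ with $\chi(\gamma,-) \in \Lambda$.

\begin{proof}
Take a sequence \eqref{eq:chain} for the cut $u$. By \eqref{eq:succ} and \eqref{eq:good},
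$$
\bn^+(\theta_{j+1}) \equiv \bn^+(\theta_j) - \rho_j \pmod{G}.
$$
The function $\bn^+$ is bounded on $\cD$. So by Lemmas~\ref{lem:finite} and \ref{lem:return}, there are $j < l$ with $\theta_j - \theta_l \in \Lambda$ and $\bn^+(\theta_j) = \bn^+(\theta_l)$. Take $\gamma := \rho_j + \cdots + \rho_{l-1}$.
\end{proof}

\noindent
{\bf Claim 2}: Each stable critical module $S$ is defined over $K$.

\begin{proof}
Let $I/U$ be the largest factor module of $I$ which is torsion-free for the cut $u$. Then $I_+ \subseteq U \subseteq \bar{I}$ and $U/I_+ \in \cW$, and we have $\Hom(U,S) = 0$. Since $\dimv\, S$ is proportional to $\gamma$, Claim~1 and \eqref{eq:Lambda} give $\chi(S,U/I_+) = 0$. By Lemma~\ref{lem:lambda}(i),
$$
\hom(S,I/U) \ge \lambda(S) = u\|S\| > 0.
$$
So $S$ is one of the stable factors of the largest critical submodule of $I/U$. These are defined over $K$, because $I$ is.
\end{proof}

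Now let $\theta$ be bad for the cut $u$, with successor $\theta' = \theta - \chi(\rho,-)$. For almost all $k$, consider the generic complex $C := X_J$ and the complex $C^\sharp := X^\sharp_{J^\sharp}$ used in the definition of $\theta'$. Let $B$ and $B^\sharp$ be the largest critical submodules of $N(C)$ and $N(C^\sharp)$.

\noindent
{\bf Claim 3}: $H^1(B,C) = 0$.

\begin{proof}
Let $j\df S \to N(C)$ be a non-zero map from a stable critical module. It is injective with torsion-free cokernel. By Lemma~\ref{lem:transversal}, each element of $Z^1(S,C)$ has the form $\nu a' \circ j$ for a cocycle $(a',b',c')$. Coboundaries give the zero class in $H^1(S,C)$. Since $C$ is generic, we may therefore assume that $a' = \delta(a)$.

By Claim~2, $\delta(j)\df S \to \nu P_2$ is a homomorphism. Applying $\delta$ to $\nu a \circ j = 0$ gives $\nu a' \circ j = -\nu a \circ \delta(j)$. Hence $H^1(S,C) = 0$. Since also $H^2(S,C) = 0$, we get $\chi(C,S) = \dim H^0(S,C) > 0$.

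Suppose that $B \neq 0$. Then such a map $j$ exists. Since $G$ has rank one, $\chi(C,-)$ is positive on all non-zero critical modules. Each stable factor $S$ of $B$ satisfies $H^2(S,C) = 0$, and therefore $H^0(S,C) \neq 0$. As we just saw, this implies $H^1(S,C) = 0$. The claim follows.
\end{proof}

\noindent
{\bf Claim 4}: $\dimv\, B^\sharp = t \cdot \dimv\, B$.

\begin{proof}
By specialization, $N(C)^t$ has a submodule with dimension vector $\dimv\, B^\sharp$. This submodule is critical, so it lies in $B^t$.

For the other inequality, work in the variety of complexes over $A_\ell$ with $\ell \gg 0$. By Claim~3, the complex which computes $H^*(B^t,C^t)$ is exact in the middle. So its first map has constant rank near $C^t$. Hence the spaces $\Hom(B^t,N(x))$ form a vector bundle there, and $B^t$ embeds into $N(x)$ for all $x$ near $C^t$.

Thus $C^t$ is an interior point of the set of all $x$ such that $N(x)$ has a submodule with dimension vector $t \cdot \dimv\, B$. This set and its interior are defined over $K$. So they contain $C^\sharp$. The corresponding submodule of $N(C^\sharp)$ is critical, and so it lies in $B^\sharp$.
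\end{proof}

Combining Claim~4 with \eqref{eq:succ} and \eqref{eq:good}, we get
$$
\bn^+(\theta') = \bn^+(\theta) - \rho.
$$
Now \eqref{eq:inj} for the cut $u^+$ shows that $\rho = 0$. But $\theta$ is bad for $u$, so $\rho \neq 0$. This contradiction proves Theorem~\ref{thm:main1}. \qed


\section{Finite-dimensional Jacobian algebras}\label{sec:finite}


In this section $A$ is finite-dimensional. Let $d(\theta)$ be the dimension of a general cokernel of weight $\theta$.

\subsection{Proof of Theorem~\ref{thm:main2}}
The injective module $I := D(A_A)$ is $\tau$-rigid, and $\hom(M,I) = \dim M$ for all $M$. By Theorem~\ref{thm:main1} we have $d = f_I$. Therefore
\begin{equation}\label{eq:d}
d(t\theta) = t \cdot d(\theta).
\end{equation}
If $\theta$ is the weight of $(P_1,P_0)$, then $r(P_1,P_0) = \dim P_0 - d(\theta)$. This proves (i). By \cite[Theorem~1.6]{BS26}, (i) is equivalent to (ii), and also to the $\tau$-regularity of $\cZ^t$ for all $\cZ$ and $t$. By \cite[Corollary~1.13]{BS26}, the last condition implies (iii). \qed

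\subsection{Proof of Theorem~\ref{thm:main3}}
(i): Fix $t$ and a real linear form $\xi$. Take the slope $(\xi,0)/\dim$ and the cut $\mu < (0,0)$. For a generic presentation $X$ of weight $\theta$ with cokernel $M$, let $N = M/J$ be the largest torsion-free factor module, and put $\bn(\theta) := \dimv\, N$. Then $X_J$ is generic and $m$-adapted for all $m \gg 0$. The minimum of $\xi$ on $\Pi(\theta)$ is $\xi(\bn(\theta))$. So it suffices to show that $\bn(t\theta) = t \cdot \bn(\theta)$.

Assume that this fails for $\theta$, with $d(\theta)$ minimal. Proposition~\ref{prop:shift} gives $\rho \in \N^n$ such that $\theta' := \theta - \chi(\rho,-)$ satisfies
$$
\bn(t\theta') = t(\bn(\theta) - \rho).
$$
In particular, $\rho \neq 0$. Since $\dim J^\sharp \le t \dim J$, we get $d(t\theta') < t \cdot d(\theta)$. By \eqref{eq:d}, this means that $d(\theta') < d(\theta)$. So $\bn(\theta') = \bn(\theta) - \rho$ by minimality. By \eqref{eq:class}, the generic complexes attached to $\theta$ and $\theta'$ have the same class. Proposition~\ref{prop:unique} gives $\rho = 0$, a contradiction.

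The statement on $\Pi^-$ follows by applying this to the opposite algebra.

(ii): Let $p$ and $q$ be the left-hand and the right-hand side. By (i), we have
$$
\hom(t\theta,s\omega) \ge st \cdot p \quad\text{and}\quad \hom(t\theta,s\omega) \ge st \cdot q
$$
for all $s,t \ge 1$. Apply Theorem~\ref{thm:fei} to a general kernel $Y$ of weight $\omega$. We get some $t$ with $\hom(t\theta,\omega) \le \hom(t\theta,Y) = tp$. Thus $q \le p$. Dually, $p \le q$. \qed


\section{An example}\label{sec:example}


Let $Q$ have arrows $a_i\df 1 \to 2$, $b_i\df 2 \to 3$ and $c_i\df 3 \to 1$ for $i = 1,2,3$, and let
$$
W = \sum_{\sigma \in S_3} \operatorname{sgn}(\sigma)\, c_{\sigma(1)}b_{\sigma(2)}a_{\sigma(3)}.
$$
This potential is non-degenerate \cite{TV13}, and $A$ is infinite-dimensional. Let $P(i)$ be the indecomposable projective at the vertex $i$, and let $\theta$ be the weight of $P(2)^2 \to P(1)$.

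Consider a general cokernel of weight $t\theta$ over $A_3$. It has the space $K^t$ at the vertices $1$ and $2$. The arrows $a_1,a_2,a_3$ act by $1,x,y$, where $x$ and $y$ are general matrices. The relations $b_ia_j = b_ja_i$ become
$$
b_2 = b_1x, \qquad b_3 = b_1y, \qquad b_1(xy - yx) = 0.
$$
So the space at the vertex $3$ is the cokernel of $xy - yx$. It has dimension $1$ for $t = 1$, and dimension $0$ for $t = 2$.

Let $Y$ be the indecomposable injective $A_3$-module at the vertex $3$, regarded as an $A$-module. Then $\hom(\theta,Y) = 1$ and $\hom(2\theta,Y) = 0$. Thus Theorem~\ref{thm:main1} fails for modules which are not $\tau$-rigid.

Moreover, for each $\ell \ge 3$, the general cokernels of weights $\theta$ and $2\theta$ over $A_\ell$ have dimensions at least $3$ and exactly $4$, respectively. So \eqref{eq:star} fails over all these truncations. Hence in Theorem~\ref{thm:main2}, finite-dimensionality cannot be replaced by non-degeneracy of the potential.


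\end{document}
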